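\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\pb}{\bar{\mathfrak{p}}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\ffrak}{\mathfrak{f}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\per}{\operatorname{per}}
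\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\title{A positive proportion of non-vanishing quadratic twists\\ over imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak form of Goldfeld's conjecture predicts that the central $L$-value of an elliptic curve is non-zero for a positive proportion of its quadratic twists, unless the root number forbids it. We study this question over an imaginary quadratic field $K$ in which $3$ splits, twisting by all quadratic characters of $K$. We prove it for the Bianchi newforms that are twists of a base change and satisfy a certain Eisenstein congruence modulo $3$. Over every such $K$, this gives infinitely many elliptic curves without complex multiplication for which a positive proportion of twists have analytic and algebraic rank zero.
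\end{abstract}

\tableofcontents

\section{Introduction}

Fix an imaginary quadratic field $K$ of discriminant $D$ in which $3$ splits. Let $\Pi$ be a Bianchi newform of weight two over $K$ with trivial central character. We write $a_\Pi(\q)$ for its Hecke eigenvalues and normalize its $L$-function so that the center is $s=1$. Order the quadratic Hecke characters $\chi$ of $K$ by the norm of their conductor $\ffrak_\chi$. The number of $\chi$ with $\N\ffrak_\chi\le X$ grows linearly in $X$. Following Goldfeld \cite{Gol}, one expects that
\begin{equation}\label{goldfeld}
\#\{\chi \mid \N\ffrak_\chi\le X,\ L(\Pi\otimes\chi,1)\neq0\}\gg X
\end{equation}
as soon as some twist has root number $+1$.

Over $\Q$, the first examples of such a bound are due to James \cite{Jam}. Vatsal \cite{Vat} obtained many more from Eisenstein congruences modulo $3$, and Kriz and Li \cite{KL} treated all elliptic curves with a rational $3$-isogeny. Much less is known when the base field has a complex place. Friedberg and Hoffstein \cite{FH} prove that infinitely many quadratic twists do not vanish. There are non-vanishing results modulo primes for Bianchi forms, most recently by Kwon \cite{Kwo}, but they concern characters whose order is not prescribed.

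The algebraic side is better understood. For curves with a $3$-isogeny over any number field, Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite{BKLS} find a positive proportion of twists of rank zero under a local condition. Smith \cite{Smi} determines the distribution of $2^\infty$-Selmer ranks in many twist families. To deduce \eqref{goldfeld} one needs a converse theorem, and Rubin \cite{Rub} provides one for curves with complex multiplication by $K$. To our knowledge, \eqref{goldfeld} was not known for any non-dihedral cusp form over an imaginary quadratic field.

We consider forms
\begin{equation}\label{bc}
\Pi=f_K\otimes\eta,\qquad (\varepsilon\circ\N)\,\eta^2=1,
\end{equation}
where $f_K$ is the base change of a classical newform $f$ of weight two, character $\varepsilon$ and level prime to $3$, and $\eta$ is a Hecke character of $K$ of finite order and of conductor prime to $3$. We suppose that, modulo some prime of $\overline\Q$ above $3$,
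\begin{equation}\label{eis}
a_\Pi(\q)\equiv\alpha(\q)(1+\N\q)\qquad\text{for almost all }\q,
\end{equation}
where $\alpha$ is a quadratic character of $K$ that is \emph{ramified at exactly one of the two primes above $3$}. In Section \ref{secsel} we single out, by finitely many local conditions, a set of quadratic characters of positive density that we call admissible.

\begin{thm*}[Theorem \ref{mainthm}]
If $\Pi$ satisfies \eqref{bc} and \eqref{eis}, then the characters $\chi$ with $L(\Pi\otimes\chi,1)\neq0$ have lower density at least $\frac12$ among the admissible characters. In particular \eqref{goldfeld} holds for $\Pi$.
\end{thm*}

\noindent Although $\Pi$ comes from a classical form, this is not a statement about twists over $\Q$. The characters that factor through the norm have density zero. For a general $\chi$, the function $L(\Pi\otimes\chi,s)$ is the convolution of $f$ with a cusp form of weight one.

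The theorem applies to $\Q$-curves, that is, to elliptic curves over $K$ that are geometrically isogenous to their conjugate. Write $3\Ocal=\p\pb$, where $\Ocal$ is the ring of integers of $K$. For $z\in K^\times$ with $\ord_\p z=3$ and $\ord_{\pb}z=0$, put $t=27z/\bar z$ and
\begin{equation}\label{family}
E_t\colon\quad y^2+xy+\frac{y}{t+27}=x^3 .
\end{equation}

\begin{cor*}[Corollary \ref{maincor}]
A positive proportion of the quadratic twists of $E_t$ over $K$ have non-zero central $L$-value and trivial $3$-Selmer group. The curves $E_t$ include infinitely many curves without complex multiplication and with distinct $j$-invariants.
\end{cor*}

\noindent The same conclusion holds over $K$ for every elliptic curve over $\Q$ that has good reduction at $3$ and has a $3$-isogeny over $K$ but none over $\Q$.

\begin{rmk}
We prove \eqref{goldfeld} only for this class of forms. We obtain nothing when $3$ does not split, or when $\Pi$ is not a twist of a base change; see Remark \ref{limits}.
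\end{rmk}

\paragraph{Outline of the argument.}
The form $\Pi$ is Eisenstein modulo $3$. Nevertheless, the condition on the ramification of $\alpha$ forces the residual representation of $f$ to be irreducible and induced from $K$. Hence $f$ is congruent to the theta series $g$ of a Hecke character of $K$, at a maximal ideal where multiplicity one holds. By the method of canonical periods of Hida \cite{Hid} and Vatsal \cite{Vat}, the value $L(\Pi\otimes\chi,1)$ is then congruent to a product of two Hecke $L$-values, divided by the canonical periods of $g$.

This congruence would be empty if the canonical periods were too small compared with the CM period $\Omega$. We rule this out by bounding the denominators of the periods of $g$. Each closed path is replaced by a path between cusps, along which the integral is a sum of Eisenstein numbers, and these are integral multiples of $\Omega$.

By a Kummer criterion in the style of Coates and Wiles \cite{CW}, each of the two Hecke $L$-values is a unit when a Selmer group attached to a quadratic character vanishes. The count of cubic extensions by Datskovsky and Wright \cite{DW} shows that one of these groups vanishes at least half of the time. The two groups have the same order by global duality, so they vanish together. These last two steps follow the pattern of \cite{BKLS}.

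\section{Eisenstein numbers, $L$-functions and Selmer groups}

We view $K$ inside $\C$. We fix a field isomorphism $\C\simeq\C_3$ that induces the prime in \eqref{eis}, and let $R\subset\C$ be the corresponding valuation ring. Congruences are taken modulo the maximal ideal of $R$, and $a\doteq b$ means that $a\in R^\times b$. Let $\p$ be the prime of $K$ below $R$.

We identify ray class characters with Galois characters through the arithmetic Frobenius, and write $\xi^c$ for the conjugate of a character $\xi$ under $\Gal(K/\Q)$. Let $\omega$ be the cyclotomic character modulo $3$. Replacing $\alpha$ by $\alpha\omega$ does not change \eqref{eis}, so we may assume that $\alpha$ is ramified at $\p$ and unramified at $\pb$. Let $N_0$ be the product of $|D|$, the level of $f$ and the norm of the conductor of $\eta$. It is prime to $3$. Since $3$ splits, we have $\Ocal^\times=\{\pm1\}$.

\subsection{Eisenstein numbers}

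Choose an elliptic curve over $R$ with complex points $\C/\Ocal$, together with a generator of its invariant differentials over $R$. Its period lattice is $\Omega\Ocal$, where $\Omega\in\C^\times$ is well defined up to $R^\times$. For a lattice $\Lambda$ and $z\notin\Lambda$, define by analytic continuation
\begin{equation}
E_1(z,\Lambda)=\sum_{w\in z+\Lambda}\frac{\bar w}{|w|^{2s}}\bigg|_{s=1}.
\end{equation}
The following integrality statement is standard.

\begin{lem}\label{eisint}
Let $\Lambda$ be a fractional ideal prime to $3$, and let $z$ have order $M>1$ in $\C/\Lambda$, with $3\nmid M$. Then $E_1(z,\Lambda)\in\Omega R$.
\end{lem}

\begin{proof}
By homogeneity $\Omega^{-1}E_1(z,\Lambda)=E_1(\Omega z,\Omega\Lambda)$. The curve $\C/\Omega\Lambda$ is linked to $\C/\Omega\Ocal$ by isogenies of degree prime to $3$. It therefore has a model over $R$ whose differentials are generated by $dz$. The value of $E_1$ at a point of order $M$ is a holomorphic modular form of weight one and level $M$, with $q$-expansions in $\Z[1/2M,\zeta_M]$; see \cite[Chapter III]{Kat76}. By the $q$-expansion principle \cite[\S1.6]{Kat73} this form is defined over $R$, so its value lies in $R$.
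\end{proof}

\subsection{Selmer groups of quadratic characters}\label{secsel}

We call a quadratic character $\xi$ of $K$ \emph{good} if
\begin{enumerate}
\item it is ramified at every prime dividing $N_0$,
\item it cuts out the unramified quadratic extension of $K_{\pb}=\Q_3$,
\item it cuts out the extension $\Q_3(\sqrt3)$ of $K_\p=\Q_3$.
\end{enumerate}
We call $\chi$ \emph{admissible} if $\alpha\chi$ is good. Admissible characters are unramified above $3$. Since $\omega$ cuts out $\Q_3(\sqrt{-3})$ and $\Q_3(\sqrt{-1})$ is unramified, the character
\begin{equation}
\xi'=(\xi\omega)^c
\end{equation}
is good whenever $\xi$ is. Let $\Sel(\xi)\subset H^1(K,\F_3(\xi))$ be the group of classes that are unramified outside $\p$.

\begin{prop}\label{duality}
If $\xi$ is good, then $\#\Sel(\xi)=\#\Sel(\xi')$.
\end{prop}

\begin{proof}
For $v\mid3$, both $\xi$ and $\xi\omega$ are non-trivial on the decomposition group at $v$. So the local $H^1$ of each has order $3$ and contains no non-zero unramified class. The dual Selmer group therefore consists of the classes in $H^1(K,\F_3(\xi\omega))$ that are unramified outside $\pb$. Conjugation identifies it with $\Sel(\xi')$.

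By the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}, the quotient of the two orders is $\prod_v\#\mathcal L_v/\#H^0(K_v,\F_3(\xi))$, where $\mathcal L_v$ is the local condition at $v$. The factor is $3$ at $\p$, is $\frac13$ at the complex place, and is $1$ elsewhere.
\end{proof}

We recall the theorem of Datskovsky and Wright \cite[\S4]{DW} in the form given in \cite[Theorem 2]{BSW}. Let $n\in\{2,3\}$. For each prime $v$, let $\Sigma_v$ be a set of \'etale $K_v$-algebras of degree $n$, containing all of them for almost all $v$. Put
\begin{equation}
m(\Sigma_v)=\Bigl(1-\frac1{\N v}\Bigr)\sum_{A\in\Sigma_v}\frac{1}{\#\Aut(A)\,\N\disc(A)} .
\end{equation}
Then the number of extensions of $K$ of degree $n$, up to isomorphism, with completions in the sets $\Sigma_v$ and discriminant of norm at most $X$, is asymptotic to
\begin{equation}\label{DW}
\frac{c_n}{n!}\operatorname*{Res}_{s=1}\zeta_K(s)\prod_v m(\Sigma_v)\cdot X,\qquad c_2=1,\quad c_3=\tfrac12 .
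\end{equation}
When $\Sigma_v$ contains all algebras we have $m(\Sigma_v)=1-\N v^{-n}$. The case $n=2$ shows that the admissible characters have positive density.

\begin{prop}\label{count}
Fix the local components at the primes dividing $3N_0$ of some good character. Among the quadratic characters $\xi$ with these components, those with $\Sel(\xi)\neq0$ have upper density at most $\frac12$.
\end{prop}

\begin{proof}
A non-zero class in $\Sel(\xi)$ defines a cubic extension $F/K$ with quadratic resolvent $\xi$, which is not totally ramified at any $v\neq\p$. We bound the number of these extensions.

Let $v\ne\p$, and let $B$ be a quadratic \'etale $K_v$-algebra. The cubic algebras with resolvent $B$ that are not totally ramified are $K_v\times B$ and, when $B$ is split, the unramified cubic field. They have the same discriminant as $B$. The sum of $1/\#\Aut$ over them is $\frac12$ if $B$ is a field and $\frac16+\frac13$ otherwise. In both cases it equals $1/\#\Aut(B)$.

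Since $H^1(K_\p,\F_3(\xi))$ has order $3$, there are exactly two cubic $K_\p$-algebras $A$ with resolvent $B=\Q_3(\sqrt3)$. One is $K_\p\times B$, with two automorphisms, and the other is a non-Galois cubic field. Put $d_A=\N\disc(A)/\N\disc(B)$. If $F_\p\simeq A$, then $\N\disc(F/K)=d_A\N\ffrak_\xi$.

Let $T$ be a finite set of primes containing those that divide $3N_0$. For each of the two algebras $A$, apply \eqref{DW} with the bound $d_AX$, imposing the above conditions only at the primes of $T$. The factor $d_A$ cancels. Dividing by the count for $n=2$, we find that the upper density is at most
\begin{equation}
\frac{c_3/3!}{c_2/2!}\cdot\frac{\frac12+1}{\frac12}\cdot\prod_{v\notin T}\frac{1-\N v^{-3}}{1-\N v^{-2}}
=\frac12\prod_{v\notin T}\frac{1-\N v^{-3}}{1-\N v^{-2}} .
\end{equation}
The product tends to $1$ as $T$ grows.
\end{proof}

\subsection{A Kummer criterion}

A Hecke character $\lambda$ has type $(1,0)$ if $\lambda((a))=a$ whenever $a$ is congruent to $1$ modulo the conductor. Through $\C\simeq\C_3$ it is also a Galois character with values in $R^\times$.

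Let $\xi$ be good, with conductor $\ffrak\p$. The ideal $\ffrak$ is non-trivial and prime to $3$. Let $m$ be the least positive integer in $\ffrak\p$. Let $\varphi(C)$ be the Siegel--Ramachandra--Robert invariant of a ray class $C$ modulo $\ffrak\p$. Then
\begin{equation}
u_\xi=\prod_C\varphi(C)^{\xi(C)}
\end{equation}
is a unit of the quadratic extension $L/K$ cut out by $\xi$. Kronecker's second limit formula \cite[II.5.1]{dS} reads
\begin{equation}\label{klf}
L'(\xi,0)=-\frac1{12m}\log|u_\xi|^2 .
\end{equation}
We also need the measure $\mu$ of Katz \cite{Kat76} on $\Gal(K(\ffrak\p^\infty)/K)$. It takes values in $R$, and by \cite[Theorems II.4.12 and II.5.2]{dS} it satisfies
\begin{align}
\int\lambda\,d\mu&\doteq\Bigl(1-\frac{\lambda(\p)}3\Bigr)\frac{L(\lambda^{-1},0)}{\Omega},\label{interp}\\
\int\xi\,d\mu&\doteq\frac1{\sqrt3}\cdot\frac{\log_3u_\xi}{12m}.\label{pklf}
\end{align}
Here $\lambda$ is any character of type $(1,0)$ and conductor $\ffrak$, and $\log_3$ is the $3$-adic logarithm. Up to a unit, the factor $1/\sqrt3$ is the Gauss sum of $\xi$ at $\p$ divided by $3$.

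\begin{prop}\label{kummer}
Let $\xi$ be good with $\Sel(\xi)=0$. Let $\lambda$ have type $(1,0)$ and conductor $\ffrak$, and suppose that $\lambda\equiv\xi$. Then $\Omega\in L(\lambda^{-1},0)R$.
\end{prop}

\begin{proof}
Let $u$ be a fundamental unit of $L$, and write $u_\xi=\zeta u^e$ with $\zeta$ a root of unity. The class number formula gives
\[
L'(\xi,0)=\pm\frac{2h_L}{w_Lh_K}\log|u|^2 .
\]
Here $w_L$ is prime to $3$, because $L/K$ is unramified at $\pb$. Comparing with \eqref{klf}, we get $e/12m\doteq h_L/h_K$. Hence \eqref{pklf} becomes
\begin{equation}\label{pcnf}
\int\xi\,d\mu\doteq\frac{h_L}{h_K}\cdot\frac{\log_3u}{\sqrt3}.
\end{equation}

Let $Y$ be the Galois group of the maximal abelian pro-$3$ extension of $L$ that is unramified outside $\p$. Let $U$ be the group of principal units of $\Q_3(\sqrt3)$. Taking minus parts under $\Gal(L/K)$, class field theory gives an exact sequence
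\begin{equation}
(\Ocal_L^\times\otimes\Z_3)^-\longrightarrow U^-\longrightarrow Y^-\longrightarrow(\mathrm{Cl}(L)\otimes\Z_3)^-\longrightarrow0 .
\end{equation}
The first group is generated by $u$, and the order of the last is the $3$-part of $h_L/h_K$.

The logarithm is an isometry on the units congruent to $1$ modulo $3$. For $a\in\Z_3$, the number $\log_3(1+a\sqrt3)$ is congruent to $(a+a^3)\sqrt3$, hence to $2a\sqrt3$, modulo $3$. So the logarithm maps $U$ isomorphically onto the maximal ideal, and $U^-$ onto $\sqrt3\,\Z_3$.

By inflation--restriction $\Sel(\xi)=\Hom(Y^-,\F_3)$, so $Y^-=0$. Both factors in \eqref{pcnf} are therefore units. Since $\lambda\equiv\xi$, the left side of \eqref{interp} is a unit as well. Finally $\lambda(\p)/3\in R$, and the result follows.
\end{proof}

\section{Congruences between Rankin--Selberg values}

Twisting $f$ by a Dirichlet character $\nu$ and dividing $\eta$ by $\nu\circ\N$ does not change $\Pi$. Taking for $\nu$ a suitable power of $\varepsilon$, we may assume that \emph{the order of $\varepsilon$ is prime to $3$}. The new $f$ and $\eta$ are still unramified outside $N_0$. Let
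\begin{equation}
f_0=\sum_{(n,N_0)=1}a_n(f)q^n .
\end{equation}

\subsection{A congruent theta series}

Let $\bar\rho$ be the semisimple residual representation of $f$, and put $\beta=\alpha\bar\eta^{-1}$, where $\bar\eta$ is the reduction of $\eta$. By \eqref{bc} and \eqref{eis}, the restriction of $\bar\rho$ to $K$ is $\beta\oplus\beta\omega$. In particular $\alpha$ is unramified outside $3N_0$. The character $\beta$ is ramified at $\p$ and not at $\pb$, so $\beta^c\neq\beta$. It follows that
\begin{equation}\label{induced}
\beta^c=\beta\omega,\qquad\bar\rho\simeq\Ind_K^\Q\beta,
\end{equation}
and that $\bar\rho$ is absolutely irreducible.

\begin{lem}\label{psi}
There is a Hecke character $\psi$ of type $(1,0)$, unramified outside $N_0$, such that $\psi\equiv\beta$ and such that the cusp form of weight two
\[
g=\sum_{(\afrak,N_0)=1}\psi(\afrak)q^{\N\afrak}
\]
has character $\varepsilon$. Moreover $a_n(g)\equiv a_n(f_0)$ for all $n$.
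\end{lem}

\begin{proof}
Since $-1\not\equiv1$ modulo $D$, there is a character $\psi_0$ of type $(1,0)$ with modulus $D\Ocal$. Its reduction is unramified at $\pb$, and on the inertia group at $\p$ it is the non-trivial quadratic character. The same is true of $\beta$, so their quotient is unramified outside $N_0$. Multiplying $\psi_0$ by the Teichm\"uller lift of this quotient gives a character $\psi\equiv\beta$.

By \eqref{induced}, the character of the resulting theta series is congruent to $\varepsilon$. The two characters therefore differ by a character of $3$-power order, which has a square root of $3$-power order. Twisting by the inverse of this square root, we arrange that $g$ has character $\varepsilon$.

Both $f_0$ and $g$ are normalized eigenforms, so it remains to compare $a_\ell$ for primes $\ell\nmid N_0$. For $\ell\neq3$ this is \eqref{induced}. The restriction of $\bar\rho$ to a decomposition group at $3$ is reducible. By the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edi}, the form $f$ is ordinary, and $a_3(f)$ reduces to the eigenvalue of Frobenius on the unramified constituent. This eigenvalue is $\beta(\pb)$. On the other hand $a_3(g)=\psi(\p)+\psi(\pb)\equiv\beta(\pb)$.
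\end{proof}

\subsection{Periods and multiplicity one}

Let $N$ be a power of $N_0$ that is divisible by the levels of $f_0$ and $g$ and by the conductor of $\psi$. Let $\Gamma\subset\Gamma_0(N)$ be the kernel of $\varepsilon$. Its index is prime to $3$. Let $X_\Gamma$ be the compact modular curve.

Let $\Scal$ be the module of cusp forms of weight two on $\Gamma$ with coefficients in $R$, and let $\T$ be its full Hecke algebra over $R$. The forms $f_0$ and $g$ are eigenforms for $\T$, killed by $U_\ell$ for $\ell\mid N$. By Lemma \ref{psi} they belong to the same maximal ideal $\m$.

Let $\Hcal^\pm$ be the eigenspaces of $z\mapsto-\bar z$ on $H^1(X_\Gamma,R)$. For a cusp form $h$, put $h^*(z)=\overline{h(-\bar z)}$ and $\omega_h=2\pi i\,h(z)\,dz$. The maps
\begin{equation}
\per^\pm\colon\Scal\otimes\C\longrightarrow\Hcal^\pm\otimes\C,\qquad
h\longmapsto\tfrac12\bigl(\omega_h\pm\overline{\omega_{h^*}}\bigr)
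\end{equation}
are Hecke equivariant isomorphisms. We write $\langle h_1,h_2\rangle=\int_{X_\Gamma}h_1\overline{h_2}\,dx\,dy$.

\begin{prop}\label{periods}
There are numbers $\Omega_h^\pm\in\C^\times$, for $h\in\{f_0,g\}$, with the following properties.
\begin{enumerate}
\item The class $\per^\pm(h)/\Omega_h^\pm$ lies in $\Hcal^\pm$ and has non-zero reduction.
\item For every $F\in\Scal$, the two numbers $\pi^2\langle F,h^*\rangle/(\Omega_h^+\Omega_h^-)$ lie in $R$ and are congruent to each other.
\end{enumerate}
\end{prop}

\begin{proof}
Since $3\nmid N$ and $\bar\rho$ is irreducible, the module $H^1(X_\Gamma,R)_\m$ is free of rank two over $\T_\m$; see \cite[Theorem 2.1 and its corollaries]{Wil}. Hence each $\Hcal_\m^\pm$ is free of rank one.

Let $W$ be the Fricke involution, which commutes with $z\mapsto-\bar z$. The pairing $[a,b]=\int_{X_\Gamma}a\wedge W^*b$ puts $\Hcal^+$ and $\Hcal^-$ in perfect duality, and the elements of $\T$ are self-adjoint for it. Thus $\Scal_\m\simeq\Hom_R(\T_\m,R)$ is also free of rank one. Choose $\T$-linear isomorphisms $\delta^\pm\colon\Scal_\m\to\Hcal_\m^\pm$. On $\Scal_\m\otimes\C$ we have $\per^\pm=\delta^\pm\circ t^\pm$ for some units $t^\pm$ of $\T_\m\otimes\C$.

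Let $\Omega_h^\pm$ be the eigenvalue of $t^\pm$ on $h$. Then $\per^\pm(h)=\Omega_h^\pm\delta^\pm(h)$. This proves the first property, because $a_1(h)=1$.

Expanding the wedge product and using $\langle h_1,h_2^*\rangle=\langle h_2,h_1^*\rangle$, we find
\begin{equation}
[\per^+(F|W),\per^-(h)]=4\pi^2i\,\langle F,h^*\rangle .
\end{equation}
As $3\nmid N$, the $q$-expansion principle gives $F|W\in\Scal$. Let $F'$ be its component in $\Scal_\m$. The other components pair to zero with $h$. Moving $t^+$ across the pairing, we obtain
\begin{equation}
\frac{4\pi^2i\,\langle F,h^*\rangle}{\Omega_h^+\Omega_h^-}=[\delta^+(F'),\delta^-(h)].
\end{equation}
The right side is an $R$-valued linear form in $h\in\Scal_\m$. The second property follows, since $f_0\equiv g$.
\end{proof}

\subsection{Denominators of the periods of the theta series}

\begin{prop}\label{denominator}
We have $\Omega_g^\pm\in\Omega R$.
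\end{prop}

\begin{proof}
By the first part of Proposition \ref{periods}, it suffices to show that all periods of $\omega_g$ lie in $\Omega R$. The group $H_1(X_\Gamma,\Z)$ is generated by the paths from $0$ to $\gamma0=b/d$, for $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$. Multiplying $\gamma$ on the right by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ does not change the homology class and replaces $d$ by $c+d$. So we may assume $3\nmid d$.

It is therefore enough to consider, for $x=b/d$ with $3\nmid d$, the integral
\begin{equation}\label{symbol}
\int_{i\infty}^x\omega_g=\sum_{(\afrak,N)=1}\frac{\psi(\afrak)\,e^{2\pi ix\N\afrak}}{\N\afrak^{s}}\bigg|_{s=1}.
\end{equation}
Put $M=|d|N$, and let $\bfrak$ run over integral ideals prime to $3M$ that represent the class group. Write $\afrak=(a)\bfrak$, with $a\in\bfrak^{-1}$ prime to $N$ and defined up to sign. The number $a^{-1}\psi((a))\,e^{2\pi ix\N\afrak}$ is a root of unity that depends only on $a$ modulo $M\bfrak^{-1}$.

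Splitting the sum according to $\bfrak$ and to the residue class of $a$, we see that \eqref{symbol} is a finite sum of terms
\begin{equation}
\frac{\zeta}{2}\cdot\frac{\psi(\bfrak)}{\N\bfrak}\,E_1\bigl(\bar a,M\bar\bfrak^{-1}\bigr),
\end{equation}
where $\zeta$ is a root of unity and $a\in\bfrak^{-1}$ is prime to $N$. Each term lies in $\Omega R$ by Lemma \ref{eisint}.
\end{proof}

\subsection{The Rankin--Selberg integral}

Let $\chi$ be admissible, and suppose that $\eta\chi\neq(\eta\chi)^c$. Put
\begin{equation}
\xi=\alpha\chi,\qquad\lambda=\psi\eta\chi,\qquad\lambda'=\psi\eta^c\chi^c .
\end{equation}
By \eqref{induced} we have $\lambda\equiv\xi$ and $\lambda'\equiv\xi'$. In particular $\lambda$ and $\lambda'$ are ramified at every prime dividing $N$. A superscript $(N)$ will indicate that the Euler factors at the primes dividing $N$ are removed.

\begin{prop}\label{congruence}
Both of the following numbers lie in $R$, and
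\[
\frac{L^{(N)}(\Pi\otimes\chi,1)}{\Omega_{f_0}^+\Omega_{f_0}^-}\equiv\frac{L(\lambda,1)\,L(\lambda',1)}{\Omega_g^+\Omega_g^-}.
\]
\end{prop}

\begin{proof}
Let $\theta=\sum b_nq^n$ be the theta series of the primitive character $\eta\chi$. It is a cusp form of weight one, with integral coefficients and level prime to $3$. Let $M$ be $N$ times its level. Let $\kappa$ be the product of $\varepsilon$ and the character of $\theta$, viewed as an odd character modulo $M$. Set
\begin{equation}
G(z,s)=\sum_{(c,d)\neq(0,0)}\frac{\kappa(d)\,y^s}{(Mcz+d)\,|Mcz+d|^{2s}},\qquad G(z)=G(z,0).
\end{equation}

We first check that $G/\pi$ has coefficients in $R$. Let $\kappa_0$ be the primitive character attached to $\kappa$, with conductor $M_0$ and Gauss sum $\tau(\kappa_0)$. By Hecke's formula \cite[\S7.2]{Miy}, the corresponding series is
\begin{equation}
G_0(z)=-\frac{4\pi i\,\tau(\kappa_0)}{M_0}\biggl(\frac{L(\kappa_0^{-1},0)}2+\sum_{n\ge1}\sum_{d\mid n}\kappa_0^{-1}(d)\,q^n\biggr).
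\end{equation}
The number $M_0L(\kappa_0^{-1},0)$ is an algebraic integer, so $G_0/\pi$ has coefficients in $R$. By M\"obius inversion, $G$ is a sum of terms $\pm\kappa_0(r)r^{-1}G_0(Mz/M_0r)$, with $r\mid M$ squarefree and prime to $M_0$. So the same holds for $G/\pi$.

The form $\theta G/\pi$ is cuspidal of weight two, level $M$ and character $\varepsilon^{-1}$. Its trace
\begin{equation}
F=\sum_{\gamma\in\Gamma_0(M)\backslash\Gamma_0(N)}\varepsilon(d_\gamma)\,(\theta G/\pi)|\gamma
\end{equation}
lies in $\Scal$ by the $q$-expansion principle, since $3\nmid M$. For $h\in\{f_0,g\}$, unfolding as in \cite{Shi} gives
\begin{equation}
\int_{\Gamma_0(M)\backslash\mathbb H}\theta\,G(\cdot,s)\,\overline{h^*}\,dx\,dy=\frac{2\,\Gamma(1+s)}{(4\pi)^{1+s}}\,\mathcal D(h,1+s),
\end{equation}
where $\mathcal D(h,s)=L(\kappa,2s-1)\sum_n a_n(h)b_nn^{-s}$. At $s=0$ we obtain
\begin{equation}\label{unfold}
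\pi^2\langle F,h^*\rangle=\tfrac12\,[\Gamma_0(N):\Gamma]\;\mathcal D(h,1).
\end{equation}

The Euler factor of $\mathcal D(h,s)$ at $\ell\mid N$ is $1$. At $\ell\nmid N$ it is the Rankin--Selberg factor of $h\otimes\theta$. For $\ell\nmid M$ this is the usual identity. For $\ell\mid M$ it holds because the Euler factor of $\theta$ has degree at most one. Therefore
\begin{equation}
\mathcal D(f_0,s)=L^{(N)}(\Pi\otimes\chi,s),\qquad
\mathcal D(g,s)=L^{(N)}(\psi\eta\chi,s)\,L^{(N)}(\psi^c\eta\chi,s).
\end{equation}
The last product is $L(\lambda,s)L(\lambda',s)$, because $\psi^c\eta\chi=\lambda'^c$ and both characters are ramified at every prime dividing $N$. The constant in \eqref{unfold} is a unit, so Proposition \ref{periods} completes the proof.
\end{proof}

\section{Non-vanishing of quadratic twists}

\subsection{The lower bound}

\begin{prop}\label{converse}
Let $\chi$ be admissible, with $\eta\chi\neq(\eta\chi)^c$ and $\Sel(\alpha\chi)=0$. Then $L(\Pi\otimes\chi,1)\neq0$.
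\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{congruence}. By Proposition \ref{duality}, both $\Sel(\xi)$ and $\Sel(\xi')$ vanish.

We claim that the conductor of $\lambda$ is the prime-to-$3$ part of that of $\xi$. At a prime $v\nmid3N$, both characters agree with $\chi$ on the local units. At $v\mid N$, their quotient has $3$-power order on the local units, so it is tamely ramified. Since both characters are ramified at $v$, their conductors at $v$ agree. The same argument applies to $\lambda'$ and $\xi'$. Hence Proposition \ref{kummer} applies to both pairs.

Since $g$ has character $\varepsilon$, we have $\psi\psi^c=(\varepsilon\circ\N)\N$. By \eqref{bc} it follows that $\lambda\lambda'^c=\lambda'\lambda^c=\N$. Thus
\begin{equation}
L(\lambda^{-1},0)=L(\lambda',1),\qquad L(\lambda'^{-1},0)=L(\lambda,1).
\end{equation}
Propositions \ref{denominator} and \ref{kummer} now give
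\begin{equation}
\Omega_g^+\Omega_g^-\in\Omega^2R\subset L(\lambda,1)L(\lambda',1)R .
\end{equation}
So the right side of the congruence in Proposition \ref{congruence} is a unit, and the left side is non-zero. Finally, $L^{(N)}(\Pi\otimes\chi,s)$ is the product of $L(\Pi\otimes\chi,s)$ and an entire function.
\end{proof}

\begin{thm}\label{mainthm}
Suppose that $\Pi$ satisfies \eqref{bc} and \eqref{eis}. Then
\[
\liminf_{X\to\infty}\frac{\#\{\chi\text{ admissible}\mid\N\ffrak_\chi\le X,\ L(\Pi\otimes\chi,1)\neq0\}}{\#\{\chi\text{ admissible}\mid\N\ffrak_\chi\le X\}}\ \ge\ \frac12 ,
\]
and the denominator is asymptotic to a positive multiple of $X$.
\end{thm}

\begin{proof}
The last assertion is \eqref{DW} with $n=2$. Divide the admissible characters into finitely many classes according to their components at the primes dividing $3N_0$. On each class, the ratio $\N\ffrak_{\alpha\chi}/\N\ffrak_\chi$ is constant, because $\alpha$ is unramified outside $3N_0$. By Proposition \ref{count}, the characters with $\Sel(\alpha\chi)=0$ have lower density at least $\frac12$ in each class.

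Two characters $\chi$ that satisfy $\eta\chi=(\eta\chi)^c$ differ by a quadratic character fixed by $c$. The conductor of such a character is a rational integer times a product of ramified primes, and each conductor belongs to a bounded number of quadratic characters. Hence there are only $O(X^{1/2})$ such $\chi$ with $\N\ffrak_\chi\le X$. The theorem follows from Proposition \ref{converse}.
\end{proof}

\subsection{Relation to Selmer groups of elliptic curves}

We now apply the theorem to elliptic curves. The Selmer groups that occur are of the kind studied in \cite{BKLS}. What is added here is the non-vanishing of the $L$-value.

\begin{prop}\label{curves}
Let $E/K$ be an elliptic curve with good reduction above $3$. Suppose that it is either the base change of a curve over $\Q$, or a $\Q$-curve without complex multiplication. Suppose also that it has a $3$-isogeny over $K$ whose character is ramified at exactly one prime above $3$. Then a positive proportion of the quadratic twists $E^\chi$ satisfy $L(E^\chi/K,1)\neq0$ and $\Sel_3(E^\chi/K)=0$.
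\end{prop}

\begin{proof}
The curve $E$ is modular in the following sense, by \cite{Rib} and \cite{KW}. There are a newform $f$ of weight two and a character $\eta$ of finite order such that the $\ell$-adic representations of $E$ are those of $f$, restricted to $K$ and twisted by $\eta$. After twisting $f$ by a Dirichlet character, we may assume that $\eta$ is unramified at one prime above $3$. Good reduction at that prime shows that $f$ has level prime to $3$. Good reduction at the other prime then shows that $\eta$ is unramified there too.

Comparing determinants gives \eqref{bc}. The character $\alpha$ of the isogeny gives \eqref{eis} modulo every prime above $3$, so we may choose $R$ such that $\alpha$ is ramified at $\p$. By the proof of Theorem \ref{mainthm}, it remains to show that $\Sel_3(E^\chi/K)=0$ when $\xi=\alpha\chi$ is good and $\Sel(\xi)=0$. Put $A=E^\chi$, so that we have an exact sequence
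\begin{equation}
0\longrightarrow\F_3(\xi)\longrightarrow A[3]\longrightarrow\F_3(\xi\omega)\longrightarrow0 .
\end{equation}

At a prime $v\nmid3$ of good reduction, Selmer classes are unramified. At a prime of bad reduction, $\xi$ is ramified, so the local $H^1$ of both characters vanishes.

At $v\mid3$, the curve $A$ is ordinary, since $A[3]$ is reducible over $\Q_3$. The unramified constituent of $A[3]$ is non-trivial, so the reduction of $A$ has no rational point of order $3$. The local Kummer image therefore comes from the $3$-torsion of the formal group. This line is $\F_3(\xi)$ at $\p$, and it is a complement of $\F_3(\xi)$ at $\pb$.

Let $s$ be a Selmer class. Its image in $H^1(K,\F_3(\xi\omega))$ is unramified outside $\pb$, hence zero by Proposition \ref{duality}. So $s$ comes from a class in $H^1(K,\F_3(\xi))$. By the local description, this class is unramified outside $\p$. It lies in $\Sel(\xi)=0$.
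\end{proof}

\begin{cor}\label{maincor}
The conclusion of Proposition \ref{curves} holds for the following curves over $K$.
\begin{enumerate}
\item The curves $E_t$ of \eqref{family}. They have infinitely many distinct $j$-invariants, of which only finitely many have complex multiplication.
\item Every elliptic curve over $\Q$ with good reduction at $3$ that has a $3$-isogeny over $K$ but none over $\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
On $E_t$ the point $(0,0)$ has order $3$, and
\begin{equation}
\Delta=\frac{t}{(t+27)^4},\qquad j(t)=\frac{(t+27)(t+3)^3}{t}.
\end{equation}
The quotient by this point has invariant $j(729/t)=j(\bar t)$, so $E_t$ is a $\Q$-curve. The parameter $t$ takes infinitely many values, and $K$ contains only finitely many singular moduli. This gives the statement about $j$-invariants.

At $\pb$ the number $t$ is a unit, so $E_t$ has good reduction. At $\p$ we have $\ord_\p t=6$, hence $\ord_\p j=0$ and $\ord_\p\Delta=-6$. Since $j$ and $j-1728$ are units, some local quadratic twist has good reduction. This twist is ramified, because $\ord_\p\Delta$ is not divisible by $12$.

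Choose a quadratic character $\alpha$ that is ramified at $\p$ and unramified at $\pb$. Then $E_t^\alpha$ has good reduction above $3$, and it has a $3$-isogeny with character $\alpha$. It has the same family of twists as $E_t$. If it has no complex multiplication, Proposition \ref{curves} applies.

Suppose that it has complex multiplication. The absence of complex multiplication was used only to produce $f$ and $\eta$, so it suffices to produce them directly. We have $j\neq0,1728$, so the conjugate of $E_t^\alpha$ is isogenous over $K$ to a quadratic twist of $E_t^\alpha$, by an isogeny of degree $3$. The composite of this isogeny and its conjugate is $\pm3$, because the conjugate is the dual isogeny up to sign. Hence the projective $\ell$-adic representation extends to $\Q$. The extension lifts by Tate's theorem, with the Hodge--Tate weights of $E_t$, and the resulting representation is odd and irreducible by \eqref{induced} and \cite{Rib}. It is modular by \cite{KW}, which gives $f$ and $\eta$.

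For a curve as in the second statement, the kernel of the isogeny and its conjugate are distinct lines in $E[3]$. So $\alpha\alpha^c=\omega$. Exactly one of $\alpha$ and $\alpha^c$ is therefore ramified at $\p$, and Proposition \ref{curves} applies.
\end{proof}

\begin{rmk}\label{limits}
The congruence \eqref{eis} makes sense for any Bianchi newform, and Section 2 does not use the form $f$. We used \eqref{bc} to turn a congruence between Hecke eigenvalues into a congruence between $L$-values, by means of multiplicity one on a modular curve. For a form that is not a twist of a base change, one would have to compare its class in the cohomology of the Bianchi manifold with an Eisenstein class modulo $3$. We do not know how to do this in general, and \eqref{goldfeld} remains open for these forms.
\end{rmk}

\end{document}
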